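\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness near quadratic cones]{A short proof of uniqueness in the Plateau problem near quadratic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nandakumaran and Sz\'ekelyhidi proved that a small perturbation of the link of a minimizing quadratic cone bounds exactly one minimal hypersurface in the unit ball. We give a shorter and more elementary proof. An arbitrary stationary varifold is compared directly with one solution of the Plateau problem, using the maximum principle. No classification of complete minimal hypersurfaces is needed.
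\end{abstract}

\maketitle

\section{Introduction}

A given boundary may span several minimal hypersurfaces, and even several of least area. The work of Morgan~\cite{Mor} and of Caldini-Marchese-Merlo-Steinbr\"uchel~\cite{CMMS} shows that area minimizers are generically unique, but it does not decide the question for any particular boundary. One boundary for which the answer is known is the link of a minimizing hypercone with an isolated singularity. Here the foliation of Hardt-Simon~\cite{HS} provides barriers that force any solution to lie in the cone. The question of whether uniqueness survives a perturbation of the link appears in Wang~\cite[P4.1]{Wang}, and for quadratic cones it was answered by Nandakumaran-Sz\'ekelyhidi~\cite{NS}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{NS}]\label{thm:main}
Let $\cC=C(S^p\times S^q)\subset\R^{n+1}$ be a minimizing quadratic cone, with link $\Sigma=\cC\cap\partial B_1$. There exists $\epsilon>0$ with the following property. If $\Vert g\Vert_{C^{2,\alpha}(\Sigma)}<\epsilon$, then the spherical graph $\Sigma'$ of $g$ over $\Sigma$ is the boundary of exactly one minimal hypersurface in $B_1$.
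\end{theorem}

As in \cite{NS}, minimal hypersurfaces are stationary integral varifolds, and no bound on their mass is assumed (see Section~\ref{sec:varifolds}).

The proof in \cite{NS} first treats pairs of solutions obeying a mass bound. It centers them using their densities, keeps them graphical using a theorem from Edelen~\cite{Ede}, and follows their difference through the scales with a three annulus lemma. The blow-up limits are identified by the classification theorem of Simon-Solomon~\cite{SS}. A second argument, based on the singular maximum principle of Wickramasekera~\cite{Wic}, then removes the mass bound.

We use none of these tools. We fix one area minimizer $M$ with boundary $\Sigma'$, and study the function $d=\dist(\cdot,M)$ on the support $N$ of any other solution. The set $N$ enters only through the maximum principle against smooth hypersurfaces, so its mass and regularity play no role. Let $\beta=\frac{n-2}2$, and let $r^\gamma$, with $\gamma>-\beta$, be the Jacobi field on $\cC$ generated by the Hardt-Simon foliation. There are three steps.
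\begin{itemize}
\item After a rigid motion, $M$ is a small graph over $\cC$ outside some ball $B_s$. If $s>0$, then on a long annulus at scale $s$ the graphing function is close to a nonzero multiple of $r^\gamma$.
\item At scale $s$ the dilations of $M$ are then barriers. They show that, as we move outward, $d|_N$ cannot decay faster than $r^\gamma$.
\item Outside $B_s$ the function $r^{-\beta}$ is a strict supersolution of the Jacobi equation. This shows that $d|_N$ decays at least as fast as $r^{-\beta}$.
\end{itemize}
The last two statements are compatible only if $d=0$ on $N$.

Several of the ideas come from earlier work. The first step is a crude form of the excess decay argument of Edelen-Spolaor~\cite{ES}, which builds on Allard-Almgren~\cite{AA}. We do not use their regularity theorem, and we need much less, because we stop as soon as the mode $r^\gamma$ dominates instead of following it along the foliation. Comparing a minimizer with its own dilations goes back to \cite{HS}, and the nearest point argument in Lemma~\ref{lem:slide} is of a standard type, see Ilmanen~\cite{Ilm}. The rate $r^{-\beta}$ is also the threshold used in \cite{NS}, and barriers made from powers of $r$ appear for instance in Sz\'ekelyhidi~\cite{Sze}.

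\section{Notation and Preliminaries}\label{sec:prelim}

We write $r=|z|$ for $z\in\R^{n+1}$. Constants $C$ depend only on $\cC$, and $a\asymp b$ means $C^{-1}\le a/b\le C$, or $a=b=0$. For a rigid motion $P(z)=Qz+a$ we put $|P|=|Q-I|+|a|$, so that $|P\circ P'|\le|P|+|P'|$.

\subsection{Varifolds and the maximum principle}\label{sec:varifolds}

A \emph{minimal hypersurface in $B_1$ with boundary $\Sigma'$} is a stationary integral $n$-varifold in $B_1$ such that the closure of its support meets $\partial B_1$ exactly in $\Sigma'$, and its density is $\frac12$ at every point of $\Sigma'$.

A \emph{minimizer} is a mass minimizing integral $n$-current in $\R^{n+1}$, which we denote by the same letter as its support. We use the standard theory of these, see Simon~\cite[\S\S 34--37]{Sim}. In particular the interior singular set has dimension at most $n-7$, and an interior point is regular if it lies on the boundary of an open ball disjoint from the support.

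\begin{theorem}[Solomon-White~\cite{SW}, White~{\cite[Theorems 1 and 4]{Whi}}]\label{thm:mp}
Let $N$ be the support of an $n$-varifold that is stationary near $y\in N$.
\begin{enumerate}
\item If $f$ is smooth near $y$, $\nabla f(y)\ne0$, and $f|_N$ has a local maximum at $y$, then $\tr_\Pi D^2f(y)\le0$, where $\Pi=\nabla f(y)^\perp$.
\item If near $y$ the set $N$ lies on one side of a smooth minimal hypersurface through $y$, then $N$ contains a neighborhood of $y$ in that hypersurface.
\end{enumerate}
\end{theorem}

This lets us use minimizers as barriers even when they are singular.

\begin{lemma}\label{lem:slide}
Let $B$ be an open ball, and let $N\subset\overline B$ be a compact set such that $N\cap B$ is the support of a stationary $n$-varifold in $B$. Let $T_t$, $t\in[0,1]$, be minimizers with no boundary in a fixed neighborhood of $\overline B$, such that $\dist(z,T_t)$ is continuous in $(z,t)$. If $T_0$ misses $N$, and every $T_t$ misses $N\cap\partial B$, then every $T_t$ misses $N$.
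\end{lemma}

\begin{proof}
Otherwise take $t$ slightly less than the first time of contact. Then $a=\dist(N,T_t)$ is positive, and so small that it is not attained on $N\cap\partial B$ or on the boundary of $T_t$. Choose $v$ with $|v|=a$ such that the compact set $Z=N\cap(T_t+v)$ is nonempty.

If $z\in Z$, then $B_a(z)$ is disjoint from $T_t$, so $z-v$ is a regular point of $T_t$, with normal direction $v$. Since $N$ misses $T_t+\tau v$ for $0\le\tau<1$, it lies on one side of $T_t+v$ near $z$. By Theorem~\ref{thm:mp}(2), $Z$ contains a neighborhood of $z$ in $T_t+v$. Thus $Z$ is a smooth compact minimal hypersurface without boundary in $\R^{n+1}$, which is impossible.
\end{proof}

Sliding hyperplanes shows that $N$ lies in the convex hull of $N\cap\partial B$.

\subsection{Quadratic cones and their Jacobi fields}

Write $z=(z',z'')\in\R^{p+1}\times\R^{q+1}$, where $p+q=n-1$. The cone $\cC$ is the zero set of its signed distance function
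\[
h(z)=\frac{\sqrt q\,|z'|-\sqrt p\,|z''|}{\sqrt{p+q}},
\]
which satisfies $|h|\le\kappa r$ for a constant $\kappa<1$. We put $\nu=\nabla h$ and $\cC_1=\cC\cap B_1$. The graph of a function $u$ on a domain in $\cC$ is the set of points $\xi+u(\xi)\nu(\xi)$. The second fundamental form of $\cC$ satisfies $|A|^2=(n-1)r^{-2}$. Since $\cC$ is minimizing, $n\ge7$, and so
\begin{equation}\label{eq:beta}
\beta^2>n-1,\qquad \gamma:=-\beta+\sqrt{\beta^2-(n-1)}\in(-\beta,0),
\end{equation}
where $\beta=\frac{n-2}2$. The next lemma is well known, see \cite{SS}.

\begin{lemma}\label{lem:jacobi}
There is $\sigma>1$ such that any Jacobi field $v$ on $\cC_1\setminus\{0\}$ with $|v|\le Cr^\gamma$ has the form
\[
v=br^\gamma+X\cdot\nu+w.
\]
Here $b\in\R$, $X$ is a Killing field of $\R^{n+1}$ with $\sup_{B_1}|X|\le C$, and $|w|+r|\nabla w|\le Cr^\sigma$ for $r\le\frac12$.
\end{lemma}

\begin{proof}
The Jacobi operator is $\partial_r^2+\frac{n-1}r\partial_r+r^{-2}(\Delta_\Sigma+n-1)$. An eigenvalue $\mu$ of $-\Delta_\Sigma$ gives Jacobi fields of degrees $-\beta\pm\sqrt{\beta^2+\mu-(n-1)}$, and the bound on $v$ excludes the minus sign. As $\Sigma$ is a product of spheres, the eigenvalues are
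\[
(n-1)\Big(\frac{k(k+p-1)}p+\frac{l(l+q-1)}q\Big),\qquad k,l\ge0.
\]
The lowest three are $0$, $n-1$ and $2(n-1)$, giving the degrees $\gamma$, $0$ and $1$. Their eigenspaces are spanned by the constants, the coordinate functions, and the products $z'_iz''_j$ respectively. The last two give the normal components of translations and rotations. Let $w$ be the sum of the remaining modes, and $\sigma>1$ their lowest degree. Then $\Vert w(r\,\cdot)\Vert_{L^2(\Sigma)}\le Cr^\sigma$, and interior estimates give the pointwise bound.
\end{proof}

\subsection{The Hardt-Simon foliation}

\begin{theorem}[{\cite[Theorems 2.1 and 3.2]{HS}}, {\cite[Proposition 2.7]{SS}}]
There are smooth connected minimizers $S_\pm\subset\{\pm h>0\}$ without boundary, such that each ray from the origin in $\{\pm h>0\}$ meets $S_\pm$ exactly once, transversally. Outside a compact set, $S_\pm$ is the graph over $\cC$ of a function $\pm r^\gamma(1+o(1))$.
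\end{theorem}

Define $F=\pm\lambda^{1-\gamma}$ on $\lambda S_\pm$ for $\lambda>0$, and $F=0$ on $\cC$. Both $F$ and $r^{-\gamma}h$ are homogeneous of degree $1-\gamma$, and they are comparable on $S_\pm$. So there is a constant $C_0$ with
\begin{equation}\label{eq:F}
C_0^{-1}\le\frac{F}{r^{-\gamma}h}\le C_0\quad\text{on }\R^{n+1}\setminus\cC.
\end{equation}
Applying Lemma~\ref{lem:slide} to the level sets of $F$, we find that for $N$ and $B$ as in that lemma
\begin{equation}\label{eq:Fmp}
\min_{N\cap\partial B}F\le F\le\max_{N\cap\partial B}F\quad\text{on }N.
\end{equation}

\subsection{Consequences of Allard's theorems}

We call a minimizer \emph{$e$-flat} if it has no boundary in $B_1$, it meets $B_{1/2}$, its mass in $B_1$ is at most $\frac32\mathcal H^n(\cC_1)$, and $|F|\le e$ on its part in $B_1$. Suppose that $M_i$ is $e_i$-flat with $e_i\to0$. By the constancy theorem any varifold limit of the $M_i$ in $B_1$ is an integer multiple of $\cC$. The multiple is positive by the monotonicity formula, and less than two by the mass bound. So Allard's theorem~\cite{All72} gives
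\begin{equation}\label{eq:conv}
M_i\to\cC\quad\text{as varifolds in $B_1$, and smoothly in }B_1\setminus\{0\}.
\end{equation}

\begin{prop}\label{prop:plateau}
Let $M$ be a minimizer with boundary $\Sigma'$, where $\Vert g\Vert_{C^{2,\alpha}}<\epsilon$. As $\epsilon\to0$, $M$ converges to $\overline{\cC_1}$ with multiplicity one, in $C^2$ up to the boundary outside any neighborhood of the origin. Moreover, for small $\epsilon$:
\begin{enumerate}
\item $M$ is $C\epsilon$-flat, and is a minimal hypersurface with boundary $\Sigma'$. Its regular part is connected.
\item If $y\notin\Sigma'$ lies in the convex hull of $\Sigma'$, then no point of $M$ nearest to $y$ lies on $\Sigma'$.
\end{enumerate}
\end{prop}

\begin{proof}
The minimizer lies in the convex hull of $\Sigma'$, and $|F|\le C\epsilon$ on $M$ by \eqref{eq:Fmp}. Its mass is at most that of the cone over $\Sigma'$, which tends to $\mathcal H^n(\cC_1)$. Any limit current as $\epsilon\to0$ is supported in $\overline{\cC_1}$ and has boundary $\Sigma$, so it equals $\cC_1$ by the constancy theorem. By lower semicontinuity the masses converge, and hence so do the mass measures. Allard's interior and boundary regularity theorems~\cite{All72,All75} and the Schauder estimates now give the $C^2$ convergence.

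For (1) only the connectedness remains. Restrict the current to the component of its regular part that adjoins $\Sigma'$. This does not change its boundary, since the singular set is $\mathcal H^{n-1}$-null \cite[4.1.20]{Fed}. By minimality there is no other component.

For (2), suppose that $x\in\Sigma'$ is a nearest point, and let $\mathbf n$ be the unit normal of $\Sigma'$ in $\partial B_1$ at $x$. For all $z\in\Sigma'$ we have
\[
|(z-x)\cdot\mathbf n|\le C|z-x|^2=2C\,(x-z)\cdot x.
\]
The inequality between the outer terms is a convex condition on $z$, so it holds for $z=y$. Since $y-x$ is orthogonal to $T_x\Sigma'$, it lies in the span of $x$ and $\mathbf n$, and therefore $(x-y)\cdot x\ge C^{-1}|x-y|$. The inward conormal of $M$ at $x$ is close to $-x$, so moving into $M$ from $x$ decreases the distance to $y$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

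We will choose a large number $R$ depending only on $\cC$, then a small $\delta$ depending on $R$, and finally a small $\epsilon$. The constants $C$ are independent of all three.

We first describe the minimizer. The relevant condition on a graphing function $u$ is that
\begin{equation}\label{eq:dominant}
|u-cr^\gamma|+r|\nabla(u-cr^\gamma)|\le\tfrac12|c|r^\gamma\quad\text{for some constant }c\ne0.
\end{equation}
It is preserved by dilating the graph, and it implies that $u\asymp cr^\gamma$ and $u-r\partial_ru\asymp cr^\gamma$.

\begin{lemma}\label{lem:step}
There is $\theta\in(0,\frac18)$ with the following property. If $M$ is $e$-flat, with $e>0$ sufficiently small depending on $R$, then there is a rigid motion $P$ with $|P|\le Ce$ such that $\theta^{-1}P(M)$ either
\begin{enumerate}
\item is $\frac e2$-flat, or
\item is the graph of a function satisfying \eqref{eq:dominant} on $R^{-3}\le r\le1$.
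\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_i$ be $e_i$-flat with $e_i\to0$. It is enough to prove the conclusion along a subsequence, with $\theta$ and $C$ independent of the sequence. By \eqref{eq:conv}, on larger and larger compact subsets of $\cC_1\setminus\{0\}$ we can write $M_i$ as the graph of $u_i$, and $|u_i|\le C_0e_ir^\gamma$ by \eqref{eq:F}. By interior estimates, a subsequence of $u_i/e_i$ converges locally smoothly to a Jacobi field $br^\gamma+X\cdot\nu+w$ as in Lemma~\ref{lem:jacobi}.

Let $P_i$ be the time $-e_i$ flow of $X$. Then $M_i'=\theta^{-1}P_i(M_i)$ is the graph of a function $u_i'$, where, locally smoothly on $0<r<2$,
\[
u_i'/e_i\to b'r^\gamma+w',\qquad |w'|+r|\nabla w'|\le C\theta^{\sigma-1}r^\sigma.
\]
Put $\eta=1/(10C_0)$, and fix $\theta$ so that the last expression is at most $\eta r^\gamma$ for $r\le1$.

If $|b'|>3\eta$, then (2) holds for large $i$ with $c=e_ib'$. If $|b'|\le3\eta$, then for large $i$ we have $|h|\le5\eta e_i$ on $M_i'\cap\partial B_1$. By \eqref{eq:F} and \eqref{eq:Fmp} it follows that $|F|\le e_i/2$ on $M_i'\cap B_1$. The other conditions in (1) hold because $M_i'\to\cC$ as varifolds in $B_2$.
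\end{proof}

From now on $M$ is a fixed minimizer with boundary $\Sigma'$.

\begin{prop}\label{prop:structure}
If $\epsilon$ is small, depending on $R$ and $\delta$, then there are a rigid motion $G$ with $|G|\le C\epsilon$ and a radius $s\in[0,\frac18R^{-2}]$ such that:
\begin{enumerate}
\item In the region $r\ge s/R$, $r>0$, the hypersurface $G(M)$ is the graph of a function $u$ on a domain in $\cC$, with
\[
r^{-1}|u|+|\nabla u|+r|\nabla^2u|\le\delta.
\]
\item If $s>0$, then $u$ satisfies \eqref{eq:dominant} on $s/R\le r\le R^2s$.
\end{enumerate}
\end{prop}

\begin{proof}
Starting from $M_0=M$, apply Lemma~\ref{lem:step} repeatedly for as long as its first alternative holds. This gives $M_{k+1}=\theta^{-1}P_k(M_k)$ with $|P_k|\le C2^{-k}\epsilon$. We have $M_k=\theta^{-k}G_k(M)$ for the rigid motions defined by $G_0=\mathrm{id}$ and $G_{k+1}(z)=\theta^kP_k(\theta^{-k}G_k(z))$. If the process stops with some $M_l$ satisfying the second alternative, put $G=G_l$ and $s=\theta^lR^{-2}$, so that (2) holds. Otherwise put $l=\infty$, $G=\lim G_k$ and $s=0$.

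For $k<l$ the hypersurface $M_k$ is $C\epsilon$-flat. We obtain $\theta^{-k}G(M)$ from it by applying in turn the motions $z\mapsto\theta^{j-k}P_j(\theta^{k-j}z)$ for $k\le j<l$, whose total size is at most $\sum_j|P_j|\le C\epsilon$. So by \eqref{eq:conv}, $\theta^{-k}G(M)$ is as close to $\cC$ as we like in $C^2$ on the annulus $\frac12\theta R^{-3}\le r\le\frac12$, uniformly in $k<l$. This proves (1) for $r\le\frac12$, and Proposition~\ref{prop:plateau} gives the rest.
\end{proof}

Let $V$ be any minimal hypersurface in $B_1$ with boundary $\Sigma'$, and let $N$ be the closure of its support. Our goal is to show that $N\subset M$. We apply $G$ to $M$, $N$ and $\Sigma'$, keeping the same names. Define
\[
d=\dist(\cdot,M),\qquad D(\rho)=\max_{N\cap\partial B_\rho}r^{-\gamma}d,
\]
with $D(\rho)=0$ if the intersection is empty. The foliation controls $D$ up to an error given by the size of $u$.

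\begin{lemma}\label{lem:rough}
Suppose that $s\le\rho\le\frac18R^{-2}$ and $\rho>0$. Let $E(\rho)$ be the supremum of $r^{-\gamma}|u|$ over $\rho/R\le r\le R^2\rho$. Then
\[
D(\rho)\le C\big(D(R\rho)+E(\rho)\big).
\]
\end{lemma}

\begin{proof}
Let $\rho\le|z|\le R\rho$. Since $|h|\le\kappa r$, a nearest point to $z$ on $\cC$ has norm comparable to $|z|$. The point of $M$ above it shows that $d(z)\le(\kappa+\delta)|z|$, so a nearest point to $z$ on $M$ also has norm comparable to $|z|$. Each of these two points is within $CE(\rho)|z|^\gamma$ of the other hypersurface, and hence
\[
\big|r^{-\gamma}d-r^{-\gamma}|h|\big|\le CE(\rho)\quad\text{for }\rho\le r\le R\rho.
\]
The claim follows from this, \eqref{eq:F}, and \eqref{eq:Fmp} in the ball $B_{R\rho}$.
\end{proof}

At the scale $s$ we can remove the error term, by using the dilations of $M$ in place of the foliation.

\begin{prop}\label{prop:inner}
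If $s>0$, then $D(s)\le CD(Rs)$. If in addition $D(Rs)=0$, then $N\cap B_{Rs}\subset M$.
\end{prop}

\begin{proof}
Rescale so that $s=1$, and put $m=D(R)$. We assume that $c>0$ in \eqref{eq:dominant}, the other case being symmetric. Note that $c\le2\delta$ and $E(1)\le\frac32c$. Let $\tau>0$ be a small constant depending only on $\cC$. If $m\ge\tau c$, we are done by Lemma~\ref{lem:rough}, so suppose that $m<\tau c$.

By \eqref{eq:dominant} and \eqref{eq:F} we have $F\asymp c$ on $M\cap\partial B_{R^2}$. The same holds on $N\cap\partial B_R$, because $d\le\tau cR^\gamma$ there and $h$ is $1$-Lipschitz. By \eqref{eq:Fmp}, both $M\cap\overline B_{R^2}$ and $N\cap\overline B_R$ lie in a region $\{C_1^{-1}c\le F\le C_1c\}$. Let $W$ be the intersection of this region with $\overline B_R$. Fix a large $K$ depending only on $\cC$. We may assume that $R$ is much larger than $K$. Since $F$ is homogeneous,
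\begin{equation}\label{eq:start}
KM\text{ and }K^{-1}M\text{ are disjoint from }W.
\end{equation}

Let $z\in W$ with $|z|\ge1$. Then $z=\xi+h(z)\nu(\xi)$ with $\xi\in\cC$ and $h(z)\asymp c|\xi|^\gamma$. For $K^{-1}\le\lambda\le K$, the hypersurface $\lambda M$ is the graph of $u_\lambda(\xi)=\lambda u(\xi/\lambda)$ here. By \eqref{eq:dominant},
\[
\tfrac12\le\frac{u_\lambda(\xi)}{\lambda^{1-\gamma}c|\xi|^\gamma}\le\tfrac32,\qquad
\partial_\lambda u_\lambda(\xi)=(u-r\partial_ru)(\xi/\lambda)\asymp c|\xi|^\gamma.
\]
So, $K$ being large, $z$ lies on $\lambda M$ for exactly one $\lambda=\lambda(z)\in[K^{-1},K]$. Since $|\nabla u|\le\delta$,
\begin{equation}\label{eq:lambda}
d(z)\asymp|h(z)-u(\xi)|\asymp|\lambda(z)-1|\,c|z|^\gamma.
\end{equation}

In particular $|\lambda(z)-1|\le C_2m/c$ on $N\cap\partial B_R$. Apply Lemma~\ref{lem:slide} in $B_R$ to the family $\lambda M$, decreasing $\lambda$ from $K$ and increasing it from $K^{-1}$. We can start by \eqref{eq:start}, and we find that
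\begin{equation}\label{eq:miss}
N\cap B_R\text{ misses }\lambda M\text{ if }\lambda\in[K^{-1},K]\text{ and }|\lambda-1|>C_2m/c.
\end{equation}
Thus $|\lambda(z)-1|\le C_2m/c$ on $N\cap\partial B_1$ as well, and \eqref{eq:lambda} gives $D(1)\le Cm$.

Finally let $m=0$. By \eqref{eq:miss} it is enough to show that for every $z\in W$ the segment from $K^{-1}z$ to $Kz$ meets $M$. If $|z|\ge1$, we have seen that it crosses $M$ exactly once, transversally. If $|z|<1$, move $z$ within its level set of $F$, which is connected and unbounded, until it reaches $\partial B_1$. The segment stays away from the boundary of $M$, and by \eqref{eq:start} its endpoints stay off $M$. So its intersection number with the current $M$ is $\pm1$ throughout.
\end{proof}

Outside $B_s$ we have a maximum principle with a better weight.

\begin{prop}\label{prop:outer}
If the restriction of $r^\beta d$ to $N\setminus B_s$ attains a positive maximum at $y$, then $|y|=s$.
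\end{prop}

\begin{proof}
Suppose that $\rho=|y|>s$. We write $o(1)$ for quantities that tend to zero as $\delta,\epsilon\to0$ with $R$ fixed.

We first claim that $d(y)=o(1)\rho$. By \eqref{eq:Fmp}, applied before the motion $G$, the set $N$ lies within distance $o(1)$ of $\cC_1$, and hence of $M$. This proves the claim if $\rho>\frac18R^{-2}$. Otherwise, the choice of $y$ gives
\begin{equation}\label{eq:decay}
D(\rho)=\rho^{-\gamma}d(y),\qquad D(R\rho)\le R^{-\beta-\gamma}D(\rho).
\end{equation}
Since $\beta+\gamma>0$ and $R$ is large, Lemma~\ref{lem:rough} yields $D(\rho)\le CE(\rho)\le C\delta(R^2\rho)^{1-\gamma}$, and the claim follows.

Rescale so that $|y|=1$, and put $t=d(y)=o(1)$. As $t>0$, we have $y\notin\Sigma'$, so $V$ is stationary near $y$. The set $N$ lies in the convex hull of $\Sigma'$, so by Proposition~\ref{prop:plateau}(2) any nearest point $x\in M$ to $y$ is an interior point. Near $x$, the hypersurface $M$ is $C^2$-close to the cone by Proposition~\ref{prop:structure}(1). Hence $x$ is unique, $d$ is smooth near $y$, and
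\[
|A_M|^2(x)=n-1+o(1),\qquad y\cdot\nabla d(y)=o(1).
\]
Moreover $D^2d(y)$ annihilates $\nabla d(y)$, and its other eigenvalues are $-k_j/(1-tk_j)$, where the $k_j$ are the principal curvatures of $M$ at $x$ \cite[Lemma 14.17]{GT}.

The function $f=d-tr^{-\beta}$ has a local maximum on $N$ at $y$, and $\nabla f=\nabla d+O(t)$ there. Let $\Pi=\nabla f(y)^\perp$. Using $\sum k_j=0$ and $n-2=2\beta$, we compute at $y$ that
\begin{align*}
\tr_\Pi D^2d&=-\sum_j\frac{k_j}{1-tk_j}+O(t^2)=-t\big(n-1+o(1)\big),\\
\tr_\Pi D^2r^{-\beta}&=-n\beta+\beta(\beta+2)+o(1)=-\beta^2+o(1).
\end{align*}
Therefore $\tr_\Pi D^2f=t\big(\beta^2-(n-1)+o(1)\big)$, which is positive by \eqref{eq:beta}. This contradicts Theorem~\ref{thm:mp}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is contained in Proposition~\ref{prop:plateau}. For uniqueness, suppose that $r^\beta d$ has a positive maximum on the compact set $N\setminus B_s$. By Proposition~\ref{prop:outer} we have $s>0$, and the maximum is attained on $\partial B_s$. As in \eqref{eq:decay}, $D(Rs)\le R^{-\beta-\gamma}D(s)$, so Proposition~\ref{prop:inner} gives
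\[
0<D(s)\le CD(Rs)\le CR^{-\beta-\gamma}D(s).
\]
This is impossible for large $R$. So $r^\beta d=0$ on $N\setminus B_s$. If $s=0$, then $0\in M$, and we get $N\subset M$. If $s>0$, the same follows from the last part of Proposition~\ref{prop:inner}.

The regular part of $M$ is connected, and its singular set is $\mathcal H^n$-null. By the constancy theorem~\cite[\S41]{Sim}, $V$ is an integer multiple of the varifold of $M$. The density along $\Sigma'$ shows that the multiple is one.
\end{proof}

\end{document}
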